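\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Huge{Entropy convexity and null energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Along the translates of a half-sided modular inclusion of standard subspaces, the entropy of an arbitrary vector is convex, with absolutely continuous derivative. We give a short proof of this theorem of Ciolli, Longo, Ranallo and Ruzzi. The square root of the translation generator sends a translate and its symplectic complement to complementary orthogonal subspaces, and the difference quotients of the entropy are squeezed between the resulting parts of the energy. No decomposition into irreducibles, function model or von Neumann algebra is used. We also show that the derivative can be infinite at the first point where the entropy is finite, so the original statement has to be amended at that one point.
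\end{abstract}

\section{Introduction}

Among the inequalities that relate entropy and energy in Quantum Field Theory, the Quantum Null Energy Condition, QNEC \cite{BFKLW}, goes beyond the general properties of the relative entropy. By monotonicity, the vacuum relative entropy $S(\lambda)$ of a state decreases when a wedge is moved into itself by a null translation $\lambda$. The QNEC adds that
\[
\frac{d^2}{d\lambda^2}S(\lambda)\geq 0\, .
\]
For coherent states of a free field this is a statement about the one-particle Hilbert space, whose general form is due to Ciolli, Longo, Ranallo and Ruzzi \cite[Thm.~2.8]{CLRR}. Our aim is to prove their theorem by elementary Hilbert space geometry.

The setting is an inclusion $H_1\subset H_0$ of standard subspaces of a complex Hilbert space $\cH$ which is half-sided modular, that is
\[
\Delta_{H_0}^{-is}H_1\subset H_1\, ,\quad s\geq 0\, .
\]
It determines a unitary group $U(\lambda)=e^{i\lambda X}$ with positive generator $X$, the null energy, and a decreasing family $H_\lambda=U(\lambda)H_0$. Let $S_\phi(\lambda)$ be the entropy of a vector $\phi$ with respect to $H_\lambda$, see Sect.~\ref{entropy}. The theorem says that $S_\phi$ is convex for every $\phi\in\cH$ and that, where finite, it is $C^1$ with absolutely continuous derivative.

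In \cite{CLRR}, the Abelian part is removed and the rest is decomposed into copies of the Schr\"odinger representation of the $ax+b$ group. The entropy of test functions is computed there, the formula is extended to all vectors by a core argument and a comparison of closable forms, and the copies are summed. Another one-particle approach, through subspaces in differential modular position, is in \cite{BCD}. For von Neumann algebras, Ceyhan and Faulkner \cite{CF} derived the QNEC from Wall's ``ant formula'' \cite{W}, which expresses $-\frac{d}{d\lambda}S$ as a minimal energy. Hollands and Longo \cite{HL} simplified the proof for a dense set of states, and Faulkner \cite[Thm.~1]{F} has recently covered all normal states. By second quantisation his result gives the convexity and the $C^1$ property above, though absolute continuity is not part of it. These proofs rest on relative modular theory and Connes cocycles. A one-particle ant formula is obtained in \cite{HLM}, again by reduction to functions on the line.

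We take from \cite{W,CF} the sum rule and the idea of minimising the energy on either side of the cut. The hard step in that approach is to show that the two minima add up to the total energy. Here this comes from one computation with the resolvent of $X$: on a natural domain, $X^{1/2}$ maps $H_\lambda$ and its symplectic complement to orthogonal real subspaces that together span a dense subspace of $(\ker X)^\perp$. If $E_\lambda$ is the projection onto the closure of the first one, we then get
\[
2\pi\|E_bX^{1/2}\phi\|^2\;\leq\;\frac{S_\phi(a)-S_\phi(b)}{b-a}\;\leq\;2\pi\|E_aX^{1/2}\phi\|^2\, ,\quad a<b\, .
\]
This inequality contains the whole theorem. It gives convexity and regularity together, and its left half is the estimate needed to pass to arbitrary vectors.

One correction is necessary. In \cite{CLRR}, if $S_\phi(\lambda_0)<\infty$, the regularity is stated on the closed half-line $[\lambda_0,\infty)$. We show in Sect.~\ref{endpoint} that, for every proper inclusion, some such $\phi$ has right derivative $-\infty$ at $\lambda_0$. This is the only obstruction: when that derivative is finite, we prove the statement on the closed half-line too. The possibility of one exceptional cut is also noted in \cite{F}.

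\section{Entropy and energy in a modular family}

This section contains the proof. Scalar products are linear in the second variable. Orthogonality and projections always refer to the real scalar product $\Re(\cdot,\cdot)$.

\subsection{The entropy of a vector}\label{entropy}

We begin with background material from \cite{L,CLR,BCD}.

Let $H$ be a \emph{standard subspace} of $\cH$, namely a closed real subspace with $H\cap iH=\{0\}$ and $H+iH$ dense. Its modular operator $\Delta=\Delta_H$ and conjugation $J$ come from the polar decomposition $J\Delta^{1/2}$ of the Tomita operator $h+ik\mapsto h-ik$, $h,k\in H$. The \emph{symplectic complement}
\[
H'=\{\psi\in\cH:\Im(\psi,h)=0\ \text{ for all } h\in H\}=iH^\perp
\]
is standard, with modular data $\Delta^{-1}=J\Delta J$ and $J$, and $H''=H$. The unitaries $\Delta^{is}$ preserve $H$ and $H'$, so $D(\log\Delta)$ meets each of them in a dense subspace. Put
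\[
A_H=f(\Delta)^{1/2}\, ,\qquad f(t)=\frac{\log t}{t-1}=\int_0^1\frac{dr}{1-r+rt}\, ,\qquad f(1)=1\, .
\]
The \emph{entropy} of $\phi$ with respect to $H$ is
\[
S^H_\phi=\tfrac12\|(1-J)A_H\phi\|^2\quad\text{if }\phi\in D(A_H)\, ,\qquad S^H_\phi=+\infty\quad\text{otherwise.}
\]
This is the entropy used in \cite{CLRR}, written as in \cite[Lemma~2.12]{BCD}. On the factorial part of $H$ it is the form $-\Im(\phi,P_Hi\log\Delta\,\phi)$ of \cite{CLR}, with $P_H$ the cutting projection. On the Abelian part, where $\Delta=1$, it is $2\,\mathrm{dist}(\phi,H)^2$.

The following properties are known. We include their verification, which is only spectral calculus.

\begin{proposition}\label{basic}
$(a)$ $S^H$ is a non-negative real quadratic form on $D(A_H)\supset D(\log\Delta)$. If $S^H_\phi<\infty$, any core for $\log\Delta$ contains a sequence $\phi_n$ with $S^H_{\phi-\phi_n}\to0$.

$(b)$ $S^H_{\phi+h'}=S^H_\phi$ for $h'\in H'$.

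$(c)$ $S^K_\phi\leq S^H_\phi$ if $K\subset H$ is standard.

$(d)$ $S^H_\phi-S^{H'}_\phi=-(\phi,\log\Delta\,\phi)$ for $\phi\in D(\log\Delta)$.
\end{proposition}

\begin{proof}
We have $f(1/t)=tf(t)=f(t)+\log t$, and $f\leq1$ on $[1,\infty)$. So $f(t)\leq 1+|\log t|$, which gives $(a)$, and $f(t)\leq 1+1/t$, which gives $D(\Delta^{-1/2})\subset D(A_H)$.

For $k\in D(\Delta^{-1/2})$ we have $JA_Hk=A_{H'}Jk$ and $A_Hk=A_{H'}\Delta^{-1/2}k$. Thus $J$ fixes $A_Hk$ exactly when $Jk=\Delta^{-1/2}k$, that is when $k\in H'$. This proves $(b)$. It also shows that $A_HH'$ contains every $J$-fixed vector with compact $\Delta$-spectral support in $(0,\infty)$, hence is dense in $\ker(1-J)$. Therefore
\[
S^H_\phi=2\inf_{h'\in H'}\|A_H(\phi+h')\|^2\, ,
\]
the norm being $+\infty$ outside $D(A_H)$. If $K\subset H$, then $H'\subset K'$, and $\Delta_H\leq\Delta_K$ as forms because one Tomita operator extends the other. The integral formula for $f$ gives $\|A_K\psi\|\leq\|A_H\psi\|$ for all $\psi$, and $(c)$ follows.

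For $(d)$, expand $S^H_\phi=\|A_H\phi\|^2-\Re(A_H\phi,A_{H'}J\phi)$. The last term is symmetric in $H$ and $H'$, and $f(t)-f(1/t)=-\log t$.
\end{proof}

\subsection{The translation generator}

From now on $H_1\subset H_0$ is a half-sided modular inclusion. By the structure theorem \cite{Wi,AZ}, in its version for standard subspaces \cite{L}, there is a unitary group $U(t)=e^{itX}$, with $X\geq0$ selfadjoint, such that $U(1)H_0=H_1$ and
\begin{equation}\label{str}
U(t)H_0\subset H_0\quad(t\geq0)\, ,\qquad
\Delta^{-is}U(t)\Delta^{is}=U(e^{2\pi s}t)\quad(s,t\in\bR)\, ,
\end{equation}
where $\Delta=\Delta_{H_0}$. In particular $\Delta^{-is}X\Delta^{is}=e^{2\pi s}X$. The subspaces $H_\lambda=U(\lambda)H_0$ decrease with $\lambda\in\bR$, and their modular operators are $\Delta_\lambda=U(\lambda)\Delta U(-\lambda)$. We set
\[
S_\phi(\lambda)=S^{H_\lambda}_\phi\, ,\qquad \bar S_\phi(\lambda)=S^{H'_\lambda}_\phi\, ,\qquad \cD=D(X)\cap D(\log\Delta)\, .
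\]
We shall also use the resolvents
\[
R_\pm=(1\mp iX)^{-1}=\int_0^\infty e^{-t}\,U(\pm t)\,dt\, .
\]
By \eqref{str}, $R_+H_0\subset H_0$ and $R_-H_0'\subset H_0'$.

\begin{lemma}\label{domain}
$R_\pm D(\log\Delta)\subset\cD$. For every $\lambda\in\bR$, the space $\cD$ is invariant under $U(\lambda)$ and is a core for $\log\Delta_\lambda$, and
\begin{equation}\label{affine}
\log\Delta_\lambda=\log\Delta+2\pi\lambda X\quad\text{on }\cD\, .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{str},
\[
\Delta^{-is}R_\pm\psi=(1\mp ie^{2\pi s}X)^{-1}\Delta^{-is}\psi\, ,\qquad
\Delta_\lambda^{-is}\phi=U\big((1-e^{2\pi s})\lambda\big)\Delta^{-is}\phi\, .
\]
The right hand sides are differentiable at $s=0$ if $\psi\in D(\log\Delta)$ and $\phi\in\cD$. Stone's theorem gives the first assertion, the inclusion $\cD\subset D(\log\Delta_\lambda)=U(\lambda)D(\log\Delta)$, and \eqref{affine}. Since $\lambda$ is arbitrary, $U(\lambda)\cD=\cD$.

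As $R_+$ has dense range, $\cD$ is dense. It is also $\Delta^{is}$-invariant, hence a core for $\log\Delta$ \cite[Thm.~VIII.11]{RS}, and by translation for $\log\Delta_\lambda$.
\end{proof}

\subsection{Splitting the energy}

Consider the closed real subspaces
\[
N_\lambda=\overline{X^{1/2}(H_\lambda\cap\cD)}\, ,\qquad M_\lambda=\overline{X^{1/2}(H'_\lambda\cap\cD)}
\]
of $(\ker X)^\perp$, and let $E_\lambda$ be the orthogonal projection onto $N_\lambda$. These projections decrease with $\lambda$, and $E_\lambda=U(\lambda)E_0U(-\lambda)$. The next lemma is the key step.

\begin{lemma}\label{split}
$N_\lambda$ and $M_\lambda$ are orthogonal, and $N_\lambda\oplus M_\lambda=(\ker X)^\perp$.
\end{lemma}

\begin{proof}
By translation we may take $\lambda=0$. If $h\in H_0\cap\cD$, then $iXh=\lim_{t\downarrow0}(U(t)h-h)/t$ lies in $H_0$. So $\Re(h',Xh)=\Im(h',iXh)=0$ for all $h'\in H_0'$, and $N_0\perp M_0$.

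Let now $\xi$ be orthogonal to both subspaces. The operators $B_\pm=X^{1/2}R_\pm$ are bounded and adjoint to each other. By Lemma \ref{domain}, $B_+$ maps $H_0\cap D(\log\Delta)$ into $N_0$, so by continuity $B_+H_0\subset N_0$. In the same way $B_-H_0'\subset M_0$. Hence
\[
B_-\xi\in H_0^\perp=iH_0'\, ,\qquad B_+\xi\in (H_0')^\perp=iH_0\, ,
\]
and therefore
\[
0=\Im(B_-\xi,B_+\xi)=\Im\big(\xi,X(1-iX)^{-2}\xi\big)=2\,\|X(1+X^2)^{-1}\xi\|^2\, .
\]
Thus $\xi\in\ker X$.
\end{proof}

\begin{proposition}\label{squeeze}
Let $\phi\in\cD$ and $\xi=X^{1/2}\phi$. For $a<b$,
\begin{equation}\label{main}
2\pi\|E_b\xi\|^2\;\leq\;\frac{S_\phi(a)-S_\phi(b)}{b-a}\;\leq\;2\pi\|E_a\xi\|^2\, .
\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in\cD$ put
\[
q(\psi)=\frac{S_\psi(a)-S_\psi(b)}{2\pi(b-a)}\, ,\qquad
\bar q(\psi)=\frac{\bar S_\psi(b)-\bar S_\psi(a)}{2\pi(b-a)}\, .
\]
Both are non-negative by Prop.~\ref{basic}$(c)$, while Prop.~\ref{basic}$(d)$ and \eqref{affine} give the sum rule
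\[
q(\psi)+\bar q(\psi)=\|X^{1/2}\psi\|^2\, .
\]
So each of them is at most $\|X^{1/2}\psi\|^2$. By Prop.~\ref{basic}$(b)$, $q$ does not change if we add to $\psi$ a vector of $H'_a\cap\cD$, and $\bar q$ does not change if we add a vector of $H_b\cap\cD$. Minimising over such vectors, we obtain
\begin{align*}
q(\phi)&\leq\mathrm{dist}(\xi,M_a)^2=\|E_a\xi\|^2\, ,\\
\|\xi\|^2-q(\phi)=\bar q(\phi)&\leq\mathrm{dist}(\xi,N_b)^2=\|\xi\|^2-\|E_b\xi\|^2\, .
\end{align*}
The equality in the first line is Lemma \ref{split}, as $\xi\in(\ker X)^\perp$.
\end{proof}

\subsection{Convexity and regularity for arbitrary vectors}

\begin{theorem}\label{thm}
Let $H_1\subset H_0$ be a half-sided modular inclusion of standard subspaces of $\cH$, and let $\phi\in\cH$. Then $S_\phi:\bR\to[0,\infty]$ is convex. Moreover, if $S_\phi(\lambda_0)<\infty$:
\begin{itemize}
\item[(i)] $S_\phi$ is finite and continuous on $[\lambda_0,\infty)$, and $C^1$ on $(\lambda_0,\infty)$.
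\item[(ii)] $\frac{d}{d\lambda}S_\phi$ is absolutely continuous on $[c,\infty)$ for every $c>\lambda_0$, and $\frac{d^2}{d\lambda^2}S_\phi\geq0$ almost everywhere on $(\lambda_0,\infty)$.
\item[(iii)] The right derivative at $\lambda_0$ exists in $[-\infty,0]$. If it is finite, then $S_\phi$ is $C^1$ with absolutely continuous derivative on all of $[\lambda_0,\infty)$. This is automatic when $S_\phi(\lambda)<\infty$ for some $\lambda<\lambda_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $S_\phi(\lambda_0)<\infty$. By Prop.~\ref{basic}$(a)$ and Lemma \ref{domain} there are $\phi_n\in\cD$ with $S_{\phi-\phi_n}(\lambda_0)\to0$. For $\lambda\geq\lambda_0$, the seminorm $\psi\mapsto S_\psi(\lambda)^{1/2}$ is dominated by the one at $\lambda_0$. So $S_\phi$ is finite on $[\lambda_0,\infty)$ and $S_{\phi_n}\to S_\phi$ uniformly there. Each $S_{\phi_n}$ is Lipschitz by \eqref{main}, thus $S_\phi$ is continuous on $[\lambda_0,\infty)$.

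Fix $c>\lambda_0$. The left half of \eqref{main} gives
\[
2\pi(c-\lambda_0)\,\|E_cX^{1/2}(\phi_n-\phi_m)\|^2\leq S_{\phi_n-\phi_m}(\lambda_0)\longrightarrow0\, ,
\]
so $E_cX^{1/2}\phi_n$ converges to a vector $\xi$. Since $E_\lambda=E_\lambda E_c$ for $\lambda\geq c$, we may pass to the limit: \eqref{main} holds for $\phi$ and this $\xi$ whenever $c\leq a<b$. The function $\lambda\mapsto\|E_\lambda\xi\|^2$ is non-increasing, and it is absolutely continuous by Lemma \ref{ac} below. Hence \eqref{main} yields
\[
\frac{d}{d\lambda}S_\phi(\lambda)=-2\pi\|E_\lambda\xi\|^2\, ,\quad\lambda>c\, .
\]
As $c>\lambda_0$ is arbitrary, this proves (i), (ii) and the convexity on $[\lambda_0,\infty)$. Convexity on $\bR$ follows, because the convexity inequality on an interval $[a,b]$ is trivial if $S_\phi(a)=\infty$, and otherwise we can take $\lambda_0=a$.

As for (iii), the derivative is non-decreasing and non-positive, so it has a limit in $[-\infty,0]$ as $\lambda\downarrow\lambda_0$. By the mean value theorem this limit is the right derivative at $\lambda_0$. If it is finite, then (ii) and monotone convergence show that $\frac{d^2}{d\lambda^2}S_\phi$ is integrable on $(\lambda_0,\infty)$ and that $\frac{d}{d\lambda}S_\phi$ is its primitive on $[\lambda_0,\infty)$. The last assertion is (i) with $\lambda$ in place of $\lambda_0$.
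\end{proof}

It remains to check a standard fact about translation covariant families of projections.

\begin{lemma}\label{ac}
For every $\xi\in\cH$, the function $g_\xi(\lambda)=\|E_\lambda\xi\|^2$ is absolutely continuous on $\bR$.
\end{lemma}

\begin{proof}
If $\zeta\in D(X)$, then $g_\zeta(\lambda)=\|E_0U(-\lambda)\zeta\|^2$ is Lipschitz, with constant $C_\zeta=2\|\zeta\|\,\|X\zeta\|$. Given finitely many disjoint intervals $(a_j,b_j)$ of total length $\delta$, the operator $F=\sum_j(E_{a_j}-E_{b_j})$ is an orthogonal projection, and
\[
\Big(\sum_j|g_\xi(a_j)-g_\xi(b_j)|\Big)^{1/2}=\|F\xi\|\leq\|\xi-\zeta\|+\|F\zeta\|\leq\|\xi-\zeta\|+(C_\zeta\,\delta)^{1/2}\, .
\]
Choose first $\zeta$ close to $\xi$, then $\delta$ small.
\end{proof}

\subsection{The left endpoint}\label{endpoint}

The proof of the theorem is complete. We now show that the proviso in (iii) cannot be dropped. By translation we take $\lambda_0=0$.

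\begin{proposition}\label{sharp}
If $H_1\neq H_0$, there is a vector $\phi$ with $S_\phi(0)<\infty$ such that the right derivative of $S_\phi$ at $0$ is $-\infty$.
\end{proposition}

\begin{proof}
Suppose not, and give $D(A_{H_0})$ its graph norm $\|\cdot\|_A$. On this Hilbert space, the non-negative quadratic forms $\phi\mapsto n\big(S_\phi(0)-S_\phi(1/n)\big)$ are continuous and pointwise bounded in $n$. By the uniform boundedness principle they are all bounded by $C\|\phi\|_A^2$, for some constant $C$. Letting $n\to\infty$ and using \eqref{main}, we find
\[
2\pi\|X^{1/2}h\|^2\leq C\|h\|_A^2\, ,\quad h\in H_0\cap\cD\, .
\]
Replacing $h$ by $\Delta^{is}h$ multiplies the left side by $e^{2\pi s}$ and does not affect the right side. So $Xh=0$. Then the bounded operator $XR_+$ vanishes on the total set $H_0\cap D(\log\Delta)$, whence $X=0$ and $H_1=H_0$.
\end{proof}

The phenomenon is easily seen in the Schr\"odinger representation, where vectors are real functions or distributions on the line and $S_\phi(\lambda)=\pi\int_\lambda^\infty(x-\lambda)\phi'(x)^2dx$ \cite{CLRR}. Let $\phi$ have compact support in $[0,\infty)$, be smooth on $(0,\infty)$ and equal $\sqrt x$ for small $x\geq0$. Then $S_\phi(0)$ is finite, but $\frac{d}{d\lambda}S_\phi(\lambda)=\frac\pi4\log\lambda+O(1)$ as $\lambda\downarrow0$. Finite entropy makes $x\phi'(x)^2$ integrable on $(0,\infty)$, whereas the endpoint claim in \cite{CLRR} needs $\phi'(x)^2$ to be integrable.

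\section{Relative entropy and coherent states}

We conclude with the second quantised form of the result. Let $\cH$ be separable, and let $\cR(H)$ be the von Neumann algebra that the Weyl operators $W(h)$, $h\in H$, generate on the Bose Fock space. Write $\varphi$ for the vacuum state and $\varphi_\phi=\varphi\big(W(\phi)^*\cdot W(\phi)\big)$ for the coherent state of $\phi\in\cH$. By \cite[Thm.~4.5]{CLR} and \cite[Thm.~2.13]{BCD}, Araki's relative entropy of these states on $\cR(H)$ is
\[
S^{\cR(H)}(\varphi_\phi|\!|\varphi)=S^H_\phi\, .
\]

\begin{corollary}
For every half-sided modular inclusion $H_1\subset H_0$ and every $\phi\in\cH$, the function $\lambda\mapsto S^{\cR(H_\lambda)}(\varphi_\phi|\!|\varphi)$ is convex and has the regularity stated in Theorem \ref{thm}.
\end{corollary}

The applications to wedges of globally hyperbolic spacetimes in \cite[Sect.~3]{CLRR} use only the convexity, so the amendment at the endpoint does not affect them.

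\end{document}
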